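\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ph}{\varphi}
\newcommand{\tl}{\tilde}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript
\begin{center}
{\bf A Short Derivation of the Differential Equations for Dyson Processes}
\end{center}

\begin{abstract}
Tracy and Widom showed that the multi-time gap probabilities of the Airy,
Hermite, sine and Bessel processes are determined by closed systems of PDEs in
the end-points of the excluded intervals. They closed each system by a separate
computation, and the Bessel case was much the hardest. We obtain all four from
one short argument. For each observation time there is a first-order operator
which reduces to multiplication by $x$ at that time and commutes with the
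extended kernel up to rank two. Its commutator with the resolvent closes the
system. The Bessel kernel comes under this argument once it is joined to the
kernel of the next order, the two being the even and odd parts of a kernel on
the line. This gives a smaller Bessel system, from which the original one
follows by solving a linear equation. The same proof gives a system for the
Laguerre process.
\end{abstract}

\sect{I. Introduction}

When the entries of a random matrix diffuse, its eigenvalues or singular values
trace out a family of curves. Tracy and Widom \cite{TW} call this a {\it Dyson
process}, after \cite{Dy}. Hermitian matrices give the {\it Hermite process} and
rectangular complex matrices the {\it Laguerre process}. The {\it Airy} and
{\it sine processes} are the edge and bulk limits of the first, and the
{\it Bessel process} is the hard-edge limit of the second. Choose times
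$\tau_1<\cdots<\tau_m$ and sets $X_1,\ldots,X_m$. In all five cases the
probability that the curves avoid $X_k$ at time $\tau_k$ for every $k$ is a
Fredholm determinant $\det(I-K)$, where $K$ is an $m\times m$ {\it extended
kernel} restricted to these sets \cite{EM,PS,Jo,TW}. This known fact is only our
motivation. Everything below is proved for the determinants themselves.

For $m=1$, differential equations for these determinants are given in
\cite{TW94}. For the Airy process at several times a system of ODEs was found in
\cite{TW03}, and PDEs involving the times in \cite{AvM,Wa,QR}. Riemann--Hilbert
problems are known for the multi-time Airy and Bessel determinants \cite{BC,Gi}.
The result that concerns us is the main one of \cite{TW}: if the $X_k$ are finite
unions of intervals, then for the Airy, Hermite, sine and Bessel kernels the
determinant is governed by a closed total system of PDEs in the end-points. We
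know of no other derivation of these systems.

The equations are easy to write down. They contain the first derivatives $r_x$
and $r_y$ of the resolvent kernel at the end-points, and the difficulty is to
express these through the unknowns. In \cite{TW} this is done kernel by kernel.
For the Bessel kernel it is not done at all: $r_x$ and $r_y$ become further
unknowns, and the second derivatives are found from three second-order
commutator identities.

We replace these computations by two observations. The first is that for each
$j$ there is a first-order operator $W_j$, commuting with the kernel up to rank
two, which is multiplication by $x$ at time $\tau_j$ and has nonzero leading
coefficient at the other times. Its commutator with the resolvent gives $r_x$ and
$r_y$ directly between different times, and after a differentiation at equal
times. The second is that the Bessel kernels of orders $\alpha$ and $\alpha+1$,
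taken together, are the sine kernel with $d/dx$ replaced by a Dunkl operator. So
the Bessel system closes for the same reason as the sine system. The Laguerre
kernel, for which \cite{TW} gives no system, is related to the Hermite kernel in
the same way and needs no further work.

The unknowns, the form of the equations and the method of commuting operators
through the resolvent are those of \cite{TW}. Most of our Lemma 1 is there in
some form. In particular its Bessel case is equivalent to the
commutator--anticommutator pairs of \cite[\S VIII]{TW}, from which the order
$\alpha+1$ is there eliminated; our point is to keep it. Our treatment of equal
times simplifies the computations of $[xD,R]$ in \cite{TW}, and rests on an
identity of the integrable form of \cite{IIKS}. The operator is from \cite{Du},
and its calculus on the line from \cite{Ro}. For a single time, the splitting of
an even ensemble into two Laguerre or Bessel ensembles is well known
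\cite{Fo,Wi}. No result of \cite{TW} is used in the proofs.

Section II introduces the kernels and their commutators. In Section III we state
and derive the equations, and in Section IV we show that they close. In Section V
we pass to the unknowns used in \cite{TW} for the Bessel kernel.

\sect{II. The extended kernels}

We regard an $m\times m$ matrix kernel as a scalar kernel on $m$ copies of the
line, one for each $\tau_k$. The times of the points $x$ and $y$ are denoted by
$t$ and $t'$, and $f\otimes g$ is the kernel $f(t,x)\,g(t',y)$. For a function
defined for all real $t$ we put $\tl f(t,x)=f(-t,x)$. Fix $\alpha>-1$ and set
\[\beta=\alpha+\tfrac12,\qquad D=d/dx,\qquad \sigma f(x)=f(-x),\qquad
\nabla=D-\beta\,x^{-1}\sigma .\]
When $\beta\ne0$ the origin is deleted from the line. Like $D$, the operator
$\nabla$ is antisymmetric, and $\nabla^2=D^2-\beta(\beta-\sigma)x^{-2}$.

There are three kernels $L$ to consider. Each comes with two functions $\ph$,
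$\psi$ and a symmetric operator $H$.

\head{Airy type} Here $\beta=0$, $u_z=e^{-zt}\Ai(x+z)$ and
\[L=\int_0^\infty u_z\otimes\tl u_z\,dz\quad(t\ge t'),\qquad
L=-\int_{-\infty}^0 u_z\otimes\tl u_z\,dz\quad(t<t').\]
We take $\ph=\Ai$, $\psi=\Ai'-t\,\Ai$ and $H=D^2-x$.

\head{Hermite type} Let $p_k^\alpha$ be the Laguerre polynomial $L_k^\alpha$,
normalized, and let
\[h_{2k}=(-1)^k|x|^\beta e^{-x^2/2}p_k^\alpha(x^2),\qquad
h_{2k+1}=(-1)^kx\,|x|^\beta e^{-x^2/2}p_k^{\alpha+1}(x^2).\]
These are orthonormal on the line. With $H=\nabla^2-x^2$ and
$\gamma_k=(2k+2\beta(1-(-1)^k))^{1/2}$ they satisfy
\cite[(3.7.1), (3.7.2), (3.7.4)]{Ro}
\[\begin{gathered}
(x+\nabla)h_k=\gamma_kh_{k-1},\qquad (x-\nabla)h_k=\gamma_{k+1}h_{k+1},\\
Hh_k=-(2k+1+2\beta)h_k.\end{gathered}\tag{2.1}\]
Fix $n\ge1$, put $u_k=e^{(k-n)t}h_k$, and define
\[L=\sum_{k=0}^{n-1}u_k\otimes\tl u_k\quad(t\ge t'),\qquad
L=-\sum_{k=n}^\infty u_k\otimes\tl u_k\quad(t<t').\]
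We take $\ph=\gamma_n^{1/2}u_n$ and $\psi=\gamma_n^{1/2}u_{n-1}$.

\head{Sine type} Write $\Phi_\alpha(x)=\sqrt x\,J_\alpha(x)$. Let $\Phi$ be the
even extension of $\Phi_\alpha/\sqrt2$ and $\Psi$ the odd extension of
$\Phi_{\alpha+1}/\sqrt2$. The recurrences for the Bessel functions read
\[\Phi'=-\Psi+\beta\,\Phi/x,\qquad \Psi'=\Phi-\beta\,\Psi/x.\tag{2.2}\]
Put $u_z=e^{z^2t/2}\Phi(zx)$ and $v_z=e^{z^2t/2}\Psi(zx)$, and define
\[L=\int_0^1(u_z\otimes\tl u_z+v_z\otimes\tl v_z)\,dz\quad(t\ge t'),\]
with $-\int_1^\infty$ in place of $\int_0^1$ when $t<t'$. We take $\ph=u_1$,
$\psi=v_1$ and $H=\nabla^2$.

\medskip
For $\beta=0$ these are the extended Airy, Hermite and sine kernels.\footnote{For
the sine kernel, \cite{TW} rescales time by 2, omits the factor $1/\pi$, and
interchanges $\ph$ and $\psi$. A positive constant factor in $L$ can be absorbed
into $\ph$ and $\psi$.} The other two are obtained by parity. In the Hermite and
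sine types $L$ commutes with $\sigma$, and it acts on even and odd functions
through the kernels
\[L(x,y)\pm L(x,-y)\qquad(x,y>0).\tag{2.3}\]
In the sine type these are the extended Bessel kernels of orders $\alpha$ and
$\alpha+1$. In the Hermite type, with $2n$ in place of $n$, they are the extended
Laguerre kernels of these orders in the variables $x^2,y^2$, up to conjugation by
a function of $t$.

Let $X$ be the set whose part at time $\tau_k$ is $X_k$, let $\chi$ be its
characteristic function, and put $K=L\chi$. Each $X_k$ is a finite union of
intervals with distinct end-points. It is bounded below in the Airy type and
bounded in the sine type. For the Bessel and Laguerre kernels, and whenever
$\beta\ne0$, we take $X$ to be the union of a set with positive end-points and
its mirror image. Then $\chi$ commutes with $\sigma$, and $I-K$ is the direct sum
of the two operators coming from (2.3).

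The functions $L,\ph,\psi$ are smooth, and with all their derivatives they
decrease rapidly along the unbounded intervals of $X$. For the Airy type this
follows from the bound $|\Ai^{(j)}(x)|\le C_{j,\epsilon}e^{-\epsilon x}$, valid
for all real $x$ and all $\epsilon>0$. For the Hermite type, (2.1) shows that the
$L^2$ norms of $x^iD^jh_k$, and hence their suprema, grow polynomially in $k$
(away from the origin if $\beta\neq0$), while the coefficients of the infinite
sum decrease geometrically. For the sine type the Gaussian factor gives
convergence. This justifies the differentiations and integrations by parts below.

An operator acts on a kernel from the right by applying its transpose in the
variable $y$.

\head{Lemma 1} We have $[H,L]=0$, and the following commutators.
\[\begin{array}{l|cc|cc}
&S&[S,L]&T&[T,L]\\ \hline
\text{Airy}&D-t&-\ph\otimes\tl\ph&x-2tD+t^2&\ph\otimes\tl\psi-\psi\otimes\tl\ph\\
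\text{Hermite}&e^{-t}(x+\nabla)&-\psi\otimes\tl\ph&e^t(x-\nabla)&\ph\otimes\tl\psi\\
\text{sine}&\nabla&0&x-t\nabla&\psi\otimes\tl\ph-\ph\otimes\tl\psi
\end{array}\]

\head{Proof} Each $u$ and $v$ is an eigenfunction of $H$ with eigenvalue
independent of $t$, so $[H,L]=0$. Let $W^*$ be obtained from an operator $W$ by
transposing and replacing $t$ by $-t$. Then
\[[W,\,u\otimes\tl u]=Wu\otimes\tl u-u\otimes\widetilde{W^*u}.\]
In the Airy and sine types $S^*=-S$ and $T^*=T$. In the Hermite type $S^*=T$ and
$T^*=S$. A dot will denote $\partial/\partial z$.

In the Airy type $Su=\dot u$ and $Tu=\ddot u-zu$. So the integrands of $[S,L]$
and $[T,L]$ are the $z$-derivatives of $u\otimes\tl u$ and of
$\dot u\otimes\tl u-u\otimes\dot{\tl u}$. Either integral gives minus the value
at $z=0$.

In the Hermite type $Su_k=\gamma_ku_{k-1}$ and $Tu_k=\gamma_{k+1}u_{k+1}$. Since
$\gamma_0=0$, either sum telescopes, to $-\gamma_nu_{n-1}\otimes\tl u_n$ for $S$
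and to $\gamma_nu_n\otimes\tl u_{n-1}$ for $T$.

In the sine type (2.2) gives
\[Su=-zv,\qquad Sv=zu,\qquad Tu=\dot v+\beta v/z,\qquad Tv=-\dot u+\beta u/z.\]
So the integrand of $[S,L]$ is zero, and that of $[T,L]$ is the $z$-derivative of
$v\otimes\tl u-u\otimes\tl v$. This function is $O(z^{2\beta+1})$ as $z\to0$, so
either integral gives its value at $z=1$.\hfill$\square$

\sect{III. PDEs for the extended kernels}

Determinants are defined by their Fredholm series, and we work where
$\det(I-K)\ne0$. The resolvent kernel $R$ is defined for all $x,y$ by
$R=L+L\chi R=L+R\chi L$, and $\rho=(I-K)^{-1}=I+R\chi$. Put
\[Q=\rho\ph,\qquad P=\rho\psi,\qquad \tl Q=\tl\ph\,(I+\chi R),\qquad
\tl P=\tl\psi\,(I+\chi R).\]
These equations show that $R,Q,P,\tl Q,\tl P$ inherit the smoothness and decay of
$L,\ph,\psi$.

A finite end-point $a$ of $X$ has a position $\xi_a$, a time $t_a$, and a sign
$s_a$, equal to $1$ at a left end-point and $-1$ at a right one. The
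corresponding diagonal matrices are $\xi,\tau,s$, and $d\xi={\rm diag}(d\xi_a)$.
When $X$ is taken symmetric its end-points move symmetrically, and $\sigma$ also
denotes the permutation matrix of $a\to-a$. Lower-case letters denote values at
the end-points. Thus $r,r_x,r_y$ are the square matrices with entries
$R(a,b),R_x(a,b),R_y(a,b)$, while $q=(Q(a))$ and $q'=(Q'(a))$ are columns and
$\tl q,\tl q'$ are rows. Similarly for $p$.

The equations are
\begin{align*}
d\log\det(I-K)&={\rm Tr}\,(s\,r\,d\xi),\tag{3.1}\\
dr&=d\xi\,r_x+r_y\,d\xi-r\,s\,d\xi\,r,\tag{3.2}\\
dq&=d\xi\,q'-r\,s\,d\xi\,q,\tag{3.3}\\
d\tl q&=\tl q'\,d\xi-\tl q\,s\,d\xi\,r,\tag{3.4}\\
dq'&=d\xi\,(Uq+rsq'-r_ysq)-r_x\,s\,d\xi\,q,\tag{3.5}\\
d\tl q'&=(\tl qU+\tl q'sr-\tl qsr_x)\,d\xi-\tl q\,s\,d\xi\,r_y.\tag{3.6}
\end{align*}
We call a quantity {\it known} if it is a polynomial in the unknowns whose
coefficients are explicit functions of $\xi$ and $\tau$, rational in $\xi$. The
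only denominators containing $\xi$ will be $\xi_a-\xi_b$ with $t_a=t_b$ and, if
$\beta\ne0$, the $\xi_a$.

\head{Theorem 1} Equations (3.1) and (3.2) hold, together with the following.

\smallskip\noindent(i) {\it Airy type, with unknowns $r,q,\tl q,q',\tl q'$.}
Equations (3.3)--(3.6) hold with $U=\xi$.

\smallskip\noindent(ii) {\it Hermite type, with these unknowns and
$p,\tl p,p',\tl p'$.} Equations (3.3)--(3.6) hold with
$U=\xi^2+\beta(\beta-\sigma)\xi^{-2}-2n-1-2\beta$. They hold for $p$ with $U+2$
in place of $U$.

\smallskip\noindent(iii) {\it Sine type, with unknowns $r,q,\tl q,p,\tl p$.}
Equations (3.3) and (3.4) hold for $q$ and for $p$, and
\[\begin{aligned}
q'&=\beta\xi^{-1}q-p+rsq,&\qquad \tl q'&=\beta\tl q\,\xi^{-1}-\tl p+\tl qsr,\\
p'&=-\beta\xi^{-1}p+q+rsp,&\tl p'&=-\beta\tl p\,\xi^{-1}+\tl q+\tl psr.
\end{aligned}\tag{3.7}\]
In every case all entries of $r_x$ and $r_y$ are known, so the system is closed.

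\medskip
For $\beta=0$ these are the systems of \cite[\S\S IV--VI]{TW}.\footnote{Our $d\xi$
and $s\,d\xi$ are written there $\widehat d\xi$ and $d\xi$. In the
several-interval forms of (3.5) and (3.6) printed there, some factors $s$ stand
on the other side of $r$, $r_x$ or $r_y$. The order given here is the one that
follows from the formula for $Q''$ in \cite[\S IV]{TW}.} There $q$ and $p$ have
$m$ columns, obtained by restricting $\ph$ and $\psi$ to one time at a time. The
proof below shows that each column satisfies the same linear equations as our
vector, and our vector is a combination of the columns with constant
coefficients. The same is true of the rows of $\tl q$ and $\tl p$. So the theorem
closes those systems too.

For the Bessel and Laguerre kernels the resolvent is $R(x,y)+R(x,-y)$, by (2.3).
Hence the differential of the logarithm of their determinant is
$\sum_{\xi_a>0}s_a(r_{a,a}+r_{a,-a})\,d\xi_a$, and it too is given by the system.

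We need one lemma. Write $g\,\delta f=\sum_as_a\,g(a)f(a)$. Any linear
combination of $S$, $T$ and $I$ has the form $W=wD+c$, where $w$ is a function of
$t$ and $c$ is a combination of multiplications and the reflection term. In
particular $c$ commutes with $\chi$. So does $H-D^2$.

\head{Lemma 2} Let $f$ be smooth and rapidly decreasing on $X$, with its
derivatives, and let $F=\rho f$. Then
\begin{align*}
WF&=\rho\,(Wf+[W,L]\chi F)+R\,w\delta F,\tag{3.8}\\
HF&=\rho Hf+R\,\delta F'-R_y\,\delta F,\tag{3.9}\\
[W,R]&=\rho\,[W,L]\,(I+\chi R)+R\,w\delta R.\tag{3.10}
\end{align*}

\head{Proof} Integration by parts over $X$ gives
\[(LW)\chi F=L\chi WF+L\,w\delta F,\qquad
(LH)\chi F=L\chi HF+L\,\delta F'-L_y\,\delta F.\]
Apply $W$ to $F=f+L\chi F$ and write $WL=[W,L]+LW$. The result is
\[(I-K)\,WF=Wf+[W,L]\chi F+L\,w\delta F.\]
Since $\rho L=R$ this is (3.8). Applying $H$ instead, and using $[H,L]=0$, gives
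(3.9). For (3.10) take $f=L(\cdot,y)$ in (3.8), so that $F=R(\cdot,y)$, and use
$\rho\,(LW)=RW$.\hfill$\square$

\medskip
The same proof applies to the transposed kernel $L(y,x)$ and the transposed
operators. This gives for each formula about $Q$ or $P$ a {\it dual} formula
about $\tl Q$ or $\tl P$.

Now we derive the equations. Termwise differentiation of the Fredholm series in
$\xi_a$ gives $s_aR(a,a)\det(I-K)$, which is (3.1). Differentiating
$F=f+L\chi F$ and applying $\rho$ gives
\[\partial F(x)/\partial\xi_a=-s_a\,R(x,a)\,F(a).\tag{3.11}\]
Take $f=L(\cdot,y)$, $\ph$ or $\psi$ and evaluate at the end-points. The chain
rule yields (3.2), (3.3) and $dq'=d\xi\,q''-r_x\,s\,d\xi\,q$, and likewise for
$p$. In cases (i) and (ii) the function $\ph$ is an eigenfunction of $H$, so
(3.9) says
\[q''=Uq+rsq'-r_ysq.\tag{3.12}\]
This proves (3.5), and in case (ii) the same applies to $\psi$. In case (iii) we
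have $[\nabla,L]=0$, $\nabla\ph=-\psi$ and $\nabla\psi=\ph$. Since $Q$ is even
and $P$ is odd when $\beta\ne0$, formula (3.8) with $W=\nabla$ gives the left
half of (3.7). The remaining equations are the duals of these.

\sect{IV. The entries of $r_x$ and $r_y$}

Suppose for the moment that $q,q',p,p'$ and their duals are known. This is so by
definition in the Hermite type and by (3.7) in the sine type. We return to the
Airy type at the end.

Written out, (3.10) is
\[w(t)R_x+w(t')R_y+[c,R]=G(x,y)+\sum_a s_a\,w(t_a)\,R(x,a)R(a,y),\tag{4.1}\]
where $G$ is the commutator $[W,L]$ of Lemma 1 with $\ph,\psi,\tl\ph,\tl\psi$
replaced by $Q,P,\tl Q,\tl P$. When $x$ and $y$ are end-points, every term except
the first two is known. (The reflection in $c$ only permutes end-points.)

For each $j$ define $W_j$, in the three types respectively, by
\begin{align*}
T+2\tau_jS+\tau_j^2&=x-2(t-\tau_j)D+(t-\tau_j)^2,\\
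\tfrac12(e^{\tau_j}S+e^{-\tau_j}T)&=x\cosh(t-\tau_j)-\sinh(t-\tau_j)\,\nabla,\\
T+\tau_jS&=x-(t-\tau_j)\nabla.
\end{align*}
At time $\tau_j$ this is multiplication by $x$, and at every other time $w\ne0$.

{\it Different times.} Let $x$ and $y$ be end-points with times
$\tau_i\ne\tau_j$. For $W=W_j$ we have $w(t')=0$ and $w(t)\ne0$, so (4.1) gives
$R_x$. For $W=W_i$ it gives $R_y$.

{\it Equal times.} Let $x$ and $y$ be any points with time $\tau_j$. For $W=W_j$
identity (4.1) becomes
\[(x-y)R(x,y)=N(x,y),\qquad
N=G+\sum_{t_a\ne\tau_j}s_a\,w(t_a)\,R(x,a)R(a,y).\]
Each term of $N$ is a function of $x$ times a function of $y$. The values and
first derivatives of these factors at the end-points of $X_j$ are known, because
the sum involves only other times. So $N_x$, $N_y$ and $N_{xy}$ are known there.
But
\[N_x=R+(x-y)R_x,\qquad N_y=-R+(x-y)R_y,\]
\[N_{xy}=R_y-R_x+(x-y)R_{xy}.\]
The first two relations give $R_x$ and $R_y$ when $x\ne y$. When $x=y$ the third
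gives $R_y-R_x$, and (4.1) with $W=S$ gives $R_x+R_y$. Thus all entries of $r_x$
and $r_y$ are known.

In the Airy type $p$ is not among the unknowns, and we remove it as follows.
Formula (3.8) with $W=S$, $f=\ph$, and its dual, are
\[Q'-tQ-R\,\delta Q=P-\kappa Q,\qquad
\tl Q'+t\tl Q-\tl Q\,\delta R=\tl P-\kappa\tl Q,\]
with the same constant $\kappa=\int_X\tl\ph\,Q=\int_X\tl Q\,\ph$. Now $P$ and
$\tl P$ enter $G$ only through $Q\otimes\tl P-P\otimes\tl Q$. So we may replace
them by the two left sides without changing $G$. After this replacement, (3.12)
gives
\[p=q'-\tau q-rsq,\qquad p'=\xi q-\tau q'+rsq'-(r_x+r_y)\,sq,\]
and dually
\[\tl p=\tl q'+\tl q\tau-\tl qsr,\qquad
\tl p'=\tl q\xi+\tl q'\tau+\tl q'sr-\tl qs\,(r_x+r_y).\]
These are known, since (4.1) with $W=S$ says
\[r_x+r_y=[\tau,r]-q\tl q+rsr.\tag{4.2}\]
This completes the proof of Theorem 1.

\head{Remark} In the Airy type let ${\cal D}=\sum_a\partial/\partial\xi_a$. Then
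(3.2), (3.3), (3.5) and (4.2) give
\[{\cal D}r=[\tau,r]-q\tl q,\qquad {\cal D}^2q=\xi q-2\,({\cal D}r)\,sq.\]
For half-lines $s=I$, and with the dual equation these are the ODEs of
\cite{TW03}. For $m=1$ they reduce to Painlev\'e II.

\sect{V. PDEs for the extended Bessel kernel}

Theorem 1(iii) is already a closed system for the Bessel determinant. It remains
to recover the one in \cite[\S VIII]{TW}, whose unknowns involve only the order
$\alpha$.

From now on everything is on the half-line, and $\xi,\tau,s$ refer to the
positive end-points. Let $K,r,q,\tl q$ be formed from the Bessel kernel of order
$\alpha$ and the function $e^{t/2}\Phi_\alpha$. Let $K_+,r_+,q_+,\tl q_+$ be
formed in the same way with $\alpha+1$. By (2.3) the quantities $R(x,\pm y)$,
$Q(x)$, $P(x)$ of Section III are, in the present notation,
\[\tfrac12(R\pm R_+)(x,y),\qquad Q(x)/\sqrt2,\qquad Q_+(x)/\sqrt2.\]
So the unknowns of Theorem 1(iii) amount to
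\[r,\quad q,\quad\tl q,\quad r_+,\quad q_+,\quad\tl q_+.\tag{5.1}\]
Finally, redefine $p$ and $\tl p$ using the kernel of order $\alpha$ and the
function $xe^{t/2}\Phi_{\alpha+1}$.

The system of \cite{TW} has the unknowns
$r,r_x,r_y,q,\tl q,q',\tl q',p,\tl p,p',\tl p'$. It consists of (3.2)--(3.6) with
$U=(\alpha^2-\frac14)\xi^{-2}-1$, the same equations for $p$ with $Up+2q$ and
$\tl pU+2\tl q$ in place of $Up$ and $\tl pU$, and
\[\begin{aligned}
dr_x&=d\xi\,r_{xx}+r_{xy}\,d\xi-r_x\,s\,d\xi\,r,\\
dr_y&=d\xi\,r_{xy}+r_{yy}\,d\xi-r\,s\,d\xi\,r_y.\end{aligned}\tag{5.2}\]
Define
\[B=\xi+s\,(q\tl q-[\tau,r]).\]

\head{Theorem 2} These equations hold. The determinant of $B$ is nonzero for
almost all $\xi$. Where it is nonzero, the off-diagonal entries of
$r_{xx},r_{xy},r_{yy}$ and the diagonal entries of $r_{xx}+r_{xy}$ and
$r_{xy}+r_{yy}$ are rational functions of $\xi,r,r_x,q,\tl q,q',\tl q'$. So the
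system is closed.\footnote{In \cite{TW} also, the closure divides by a
determinant which is shown not to vanish identically. Columns are handled as in
Section III.}

\head{Proof} The equations follow from (3.11) and (3.9) as before. Here
$H=D^2-(\alpha^2-\frac14)x^{-2}$, and (2.2) gives $H\Phi_\alpha=-\Phi_\alpha$ and
$H(x\Phi_{\alpha+1})=2\Phi_\alpha-x\Phi_{\alpha+1}$.

Assume first that $I-K_+$ is invertible too. By Theorem 1, $r_x$ and $r_y$ are
polynomials in the quantities (5.1), with coefficients rational in $\xi$, and so
are the partial derivatives of those quantities. Hence so are the partial
derivatives of $r_x$ and $r_y$. By (5.2) the same is true of the second
derivatives listed in the theorem. So we need only express $r_+,q_+,\tl q_+$.

Restrict (4.1), for $W=S$ and $W=T$, to even functions. That is, add its values
at $(x,y)$ and $(x,-y)$. With $Y=r_x-\beta\xi^{-1}r$ and
$Z=(r_+)_y+\beta r_+\xi^{-1}$ we get
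\[Y+Z=r_+sr,\qquad \xi r-r_+\xi-\tau Y-Z\tau=q_+\tl q-r_+s\tau r.\]
The first line of (3.7) becomes
\[q_+=r_+sq-q'+\beta\xi^{-1}q,\qquad
\tl q_+=\tl qsr_+-\tl q'+\beta\tl q\,\xi^{-1}.\tag{5.3}\]
Eliminating $Z$ and $q_+$ leaves
\[r_+B=\xi r-[\tau,Y]+(q'-\beta\xi^{-1}q)\,\tl q.\]
This gives $r_+$ when $B$ is invertible, and then (5.3) gives $q_+$ and $\tl q_+$.

To see that our determinants are not identically zero, shrink every interval to a
point. Then $K=K_+=0$. The matrix $E=q\tl q-[\tau,r]$ has equal rows, and equal
columns, at the two ends of each interval, while $\xi^{-1}s$ has opposite entries
there. Thus $E\,\xi^{-1}s\,E=0$, so $\xi^{-1}sE$ is nilpotent and
$\det B=\det\xi\ne0$. By continuity $\det(I-K)$, $\det(I-K_+)$ and $\det B$ are
nonzero when the intervals are short.

The kernels are holomorphic for ${\rm Re}\,x,\,{\rm Re}\,y>0$. Mapping each
interval affinely to $(0,1)$ in the Fredholm series shows that the first two
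determinants are analytic in $\xi$, and that the third is a quotient of analytic
functions. The set of admissible $\xi$ is convex, so all three are nonzero almost
everywhere. The final formulas do not involve $K_+$, and by continuity they hold
wherever $I-K$ and $B$ are invertible.\hfill$\square$

\end{document}
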